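\documentclass[10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{\textsc{Theorem}}
\newtheorem{maincor}{\textsc{Corollary}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iCLM}{\iota^{\scriptscriptstyle\mathrm{CLM}}}
\newcommand{\iMor}{\mathrm{m}^{-}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}

\title{A short proof of the Morse index theorem for heteroclinic,\\ homoclinic and halfclinic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

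\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Morse index theorem of Hu, Portaluri, Wu and Xing for heteroclinic, homoclinic and halfclinic orbits of Lagrangian systems, under the original hypotheses. It consists of two completions of squares in the second variation. It needs no spectral flow, Fredholm theory, crossing forms or H\"ormander index, and it does not assume the Morse index theorem on compact intervals.
\end{abstract}

\section{Introduction, description of the problem and main results}

A Morse index theorem computes the number of negative directions of a second variation from the solutions of the linearized equation. For geodesics with fixed ends, the answer is Morse's count of conjugate points. For convex Lagrangians on a compact interval with general boundary conditions, Duistermaat \cite{Dui76} expressed it by a Maslov index and an index of triples of Lagrangian subspaces.

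On unbounded intervals, Chen and Hu \cite{CH07} treated homoclinic orbits, and Hu and Portaluri \cite{HP17} proved spectral flow formulas that also cover heteroclinic and halfclinic ones. Schr\"odinger operators on the line and Sturm--Liouville systems on the half-line were studied in \cite{HLS18,HS20}. The theorem that concerns us is due to Hu, Portaluri, Wu and Xing \cite{HPWX20}. It says that the Morse index of an orbit with hyperbolic ends is a Maslov index plus a triple index computed at infinity.

The proof in \cite{HPWX20} replaces the Sturm--Liouville operator $\mathcal A$ by the path $\mathcal A+\lambda I$. It establishes the Fredholm property, identifies the spectral flow of this path with that of a path of first order operators, and applies the formula of \cite{HP17}. The remaining terms are evaluated by estimates for large $\lambda$ and by the H\"ormander index. Later, Yang and Xing \cite{YX25} and Ou and Zhang \cite{OZ26} obtained versions that count conjugate points; both papers take the theorem of \cite{HPWX20} as an input. Hu, Portaluri and Wu \cite{HPW25} treat singular operators, including half-line problems, by a spectral flow formula.

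Our proof stays at $\lambda=0$. Let $m(t,\ell)$ be the Morse index on $[t,+\infty)$ with boundary condition $\ell$ at time $t$. Near a given time we choose an auxiliary Lagrangian subspace $\delta(t)$ that moves with the linearized flow, and we use it in two ways.
\begin{itemize}
\item As a boundary condition, it has an index $m(t,\delta(t))$ that does not depend on $t$. This is the first completion of squares.
\item It defines a chart, in which the stable space and $\ell$ become symmetric matrices $X$ and $Y$. The second completion of squares gives
\[
m(t,\ell)+n=m(t,\delta)+\iMor(Y)+\iMor(X-Y).
\]
\end{itemize}
Only the last term can vary with $t$, and its variation is the Maslov index. This yields one formula on the half-line, from which all the cases follow.

The ingredients have a long history. The first square is that of Legendre and Jacobi; see \cite{Cop71}. The second is the computation of the inertia of a bordered Hessian \cite{CC84,Mad85}. Matching the jumps of a Morse index with a Maslov index one chart at a time is an idea familiar from generating functions \cite{Vit87} and constrained optimization \cite{Agr08,AB17}. Comparisons of boundary conditions by a triple index, like Corollary~\ref{cor:triple} below, are known \cite{HWY20,ABB23,BCLS23}. Lemma~\ref{lem:infinity} and its proof come from \cite[Lemma~C.6]{HPWX20}, and the shift of the time origin in Section~\ref{ss:thm1} also appears in \cite{YX25}. What we add is the way these are combined, in particular the double use of $\delta(t)$. We prove all of them here. The only outside facts used are the definitions of the two symplectic indices and the standard asymptotics of stable and unstable spaces, which are needed to state the theorem.

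\subsection{Description of the problem and main results}

Consider a smooth Lagrangian $L(t,q,v)$ on $\R\times\R^n\times\R^n$ such that
\begin{itemize}
\item[\bf(L1)] $\partial_{vv}L\ge c_0I$ for some constant $c_0>0$.
\end{itemize}
Let $u^\pm$ be rest points. A solution $u$ of the Euler--Lagrange equation on $\R$ with $u(t)\to u^\pm$ as $t\to\pm\infty$ is \emph{heteroclinic}; the \emph{homoclinic} case $u^-=u^+$ is included. Given a Lagrangian subspace $L_0\subset\R^{2n}$, a \emph{future} or \emph{past halfclinic} solution is defined on $[0,+\infty)$ or $(-\infty,0]$, tends to $u^+$ or $u^-$, and has $(\partial_vL,u)\in L_0$ at $t=0$.

Write $P=\partial_{vv}L$, $Q=\partial_{qv}L$ and $R=\partial_{qq}L$, evaluated along $u$. The integrand of the second variation is $K[w]=K(w,w)$, where
\[
K(w,v)=\ip{P\dot w+Qw}{\dot v}+\ip{Q^T\dot w+Rw}{v}.
\]
With $z=(p,x)$, the linearized equation is the Hamiltonian system $\dot z=JB(t)z$, that is,
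\begin{equation}\label{eq:ham}
\dot x=P^{-1}(p-Qx),\qquad \dot p=Q^T\dot x+Rx .
\end{equation}
The following conditions refer to each infinite end of the time interval.
\begin{itemize}
\item[\bf(L2)] $P,Q,R$ have limits $P_\pm,Q_\pm,R_\pm$ at $\pm\infty$. In particular they are bounded.
\item[\bf(H1)] The matrices $JB(\pm\infty)$ have no eigenvalue on the imaginary axis.
\item[\bf(H2)] The matrices $\begin{pmatrix}P_\pm&Q_\pm\\Q_\pm^T&R_\pm\end{pmatrix}$ are positive definite.
\end{itemize}

The \emph{Morse index} $\iMor(u)$ of a heteroclinic solution is the index of $\int_\R K[w]$ on $W^{1,2}(\R,\R^n)$. For halfclinic solutions, $\iMor(u,L_0,+)$ and $\iMor(u,L_0,-)$ are the indices of
\begin{equation}\label{eq:halfforms}
\int_0^{+\infty}K[w]+\ip{p}{w(0)}\qquad\text{and}\qquad\int_{-\infty}^0K[w]-\ip{p}{w(0)}
\end{equation}
on the space of $w\in W^{1,2}$ such that $(p,w(0))\in L_0$ for some $p$. Since $L_0$ is isotropic, the choice of $p$ does not matter.\footnote{In \cite{HPWX20} the same forms are taken on $W^{2,2}$, with $(P\dot w+Qw,w)(0)\in L_0$ in the halfclinic case. The indices agree because those spaces are dense in ours. Indeed, let $\chi$ be smooth and compactly supported, with $\chi(0)=0$ and $\dot\chi(0)=1$. Adding $\varepsilon\chi(t/\varepsilon)v$ to a smooth $w$ changes $\dot w(0)$ by an arbitrary vector $v$, keeps $w(0)$, and costs $O(\sqrt\varepsilon)$ in $W^{1,2}$.}

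Let $E^s(t)$ and $E^u(t)$ consist of the values at time $t$ of the solutions of \eqref{eq:ham} that tend to zero at $+\infty$ and at $-\infty$, respectively. Let $E^s(+\infty)$ be the stable space of $JB(+\infty)$, and $E^u(-\infty)$ the unstable space of $JB(-\infty)$. We use the following standard consequence of (L2) and (H1); see \cite[Theorem~2.1]{AM03} and \cite{Cop78}.
\begin{quote}
The spaces $E^s(t)$ and $E^u(t)$ have dimension $n$, the solutions defining them decay exponentially, and $E^s(t)\to E^s(+\infty)$, $E^u(-t)\to E^u(-\infty)$ as $t\to+\infty$.
\end{quote}
All these spaces are Lagrangian, because the flow preserves the symplectic form.

\begin{defn}[\cite{HP17,HPWX20}]
The \emph{geometrical indices} of heteroclinic, future halfclinic and past halfclinic solutions are
\begin{gather*}
\iota(u)=-\iCLM\bigl(E^s(\tau),E^u(-\tau)\bigr),\\
\iota^+_{L_0}(u)=-\iCLM\bigl(E^s(\tau),L_0\bigr),\qquad
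\iota^-_{L_0}(u)=-\iCLM\bigl(L_0,E^u(-\tau)\bigr),
\end{gather*}
where $\tau$ runs over the compactified half-line $[0,+\infty]$.
\end{defn}

The Cappell--Lee--Miller index $\iCLM$ and the triple index $\iota(\cdot,\cdot,\cdot)$ are recalled in Appendix~\ref{app}. We write $L_D=\R^n\times\{0\}$ for the Dirichlet subspace. The four statements below are the main results of \cite{HPWX20}.

\begin{mainthm}\label{thm:1}
Under {\rm(L1)}, {\rm(L2)} and {\rm(H1)}, every heteroclinic solution satisfies
\[
\iMor(u)=\iota(u)+\iota\bigl(E^u(-\infty),E^s(+\infty),L_D\bigr).
\]
\end{mainthm}

\begin{maincor}\label{cor:1}
If {\rm(H2)} also holds, then $\iMor(u)=\iota(u)$.
\end{maincor}

\begin{mainthm}\label{thm:2}
Under {\rm(L1)}, {\rm(L2)} and {\rm(H1)}, future and past halfclinic solutions satisfy, respectively,
\begin{align*}
\iMor(u,L_0,+)&=\iota^+_{L_0}(u)+\iota\bigl(L_D,L_0,E^s(+\infty)\bigr),\\
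\iMor(u,L_0,-)&=\iota^-_{L_0}(u)+\iota\bigl(E^u(-\infty),L_0,L_D\bigr).
\end{align*}
\end{mainthm}

\begin{maincor}\label{cor:2}
Under the hypotheses of Theorem~\ref{thm:2},
\begin{align*}
\iMor(u,L_0,+)-\iMor(u,L_D,+)&=\iota\bigl(L_D,L_0,E^s(0)\bigr),\\
\iMor(u,L_0,-)-\iMor(u,L_D,-)&=\iota\bigl(E^u(0),L_0,L_D\bigr).
\end{align*}
\end{maincor}

No nondegeneracy is assumed, either at $\tau=0$ or at $\tau=+\infty$. Corollary~\ref{cor:2} is stated in \cite{HPWX20} with (H2); that this hypothesis can be dropped was noted in \cite[Remark~2.2]{OZ26}.

\subsection*{Notation}
\begin{itemize}
\item $J(p,x)=(-x,p)$ and $\omega(z,z')=\ip{Jz}{z'}$. The Lagrangian Grassmannian is $\Lambda(n)$. Two of its elements are \emph{transversal} if they meet only at $0$. Those transversal to a given one form an open dense set. Those transversal to $L_D$ are the graphs $\{(Sx,x)\}$ of symmetric matrices $S$.
\item For a quadratic form or symmetric matrix $q$, the index $\iMor(q)\in\{0,1,\dots,+\infty\}$ is the supremum of the dimensions of the subspaces on which $q$ is negative definite. It is additive on direct sums. If a linear map $F$ satisfies $q'(Fw)\le q(w)$ for all $w$, then $\iMor(q')\ge\iMor(q)$. Hence pulling back by a linear surjection preserves the index.
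\item For $t\in\R$ and $\ell\in\Lambda(n)$, we denote by $m(t,\ell)$ the index of
\[
q_{t,\ell}(w)=\int_t^{+\infty}K[w]+\ip{p}{w(t)},\qquad w\in W^{1,2}([t,+\infty),\R^n),\quad (p,w(t))\in\ell .
\]
Thus $\iMor(u,L_0,+)=m(0,L_0)$.
\end{itemize}

\section{Transversality and transport of boundary conditions}

In this section we show that a boundary condition can be moved along the flow without changing the Morse index, as long as it stays transversal to $L_D$. From now on (L1), (L2) and (H1) are in force. Statements about $-\infty$ are meant for solutions defined there.

\begin{lem}\label{lem:infinity}
There is $T>0$ such that $E^s(t)$ and $E^u(-t)$ are transversal to $L_D$ for all $t\in[T,+\infty]$.
\end{lem}

\begin{proof}
By continuity it suffices to consider $t=+\infty$. Let $z=(p,0)\in E^s(+\infty)$. This space is Lagrangian and invariant under $JB(+\infty)$, so
\[
0=\omega\bigl(z,JB(+\infty)z\bigr)=\ip{P_+^{-1}p}{p}.
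\]
Hence $p=0$. The same argument applies to $E^u(-\infty)$.
\end{proof}

We fix such a $T$. A family of Lagrangian subspaces is called \emph{invariant} if it is carried by the flow of \eqref{eq:ham}, as $E^s$ and $E^u$ are.

\begin{lem}\label{lem:transport}
\begin{enumerate}
\item[\rm(a)] If $\delta(t)$ is invariant and transversal to $L_D$ on $[a,b]$, then $m(a,\delta(a))=m(b,\delta(b))$.
\item[\rm(b)] For a heteroclinic solution, $\iMor(u)=m(-T,E^u(-T))$.
\item[\rm(c)] For $t\ge T$, $m(t,L_D)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta(t)=\{(S(t)x,x)\}$ be invariant. Substituting $p=Sx$ in \eqref{eq:ham} gives the Riccati equation $\dot S=R-(S-Q)^TP^{-1}(S-Q)$. Therefore
\begin{equation}\label{eq:legendre}
K[w]=\frac{d}{dt}\ip{Sw}{w}+\ip{P^{-1}r}{r},\qquad r=P\dot w+Qw-Sw .
\end{equation}
Moreover, $r\equiv0$ exactly when $(Sw,w)$ solves \eqref{eq:ham}.

(a) Integrating \eqref{eq:legendre} over $[a,b]$ gives
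\[
q_{a,\delta(a)}(w)=\int_a^b\ip{P^{-1}r}{r}+q_{b,\delta(b)}\bigl(w|_{[b,+\infty)}\bigr).
\]
So restriction to $[b,+\infty)$ does not increase the form, while continuous extension to $[a,b]$ by the solution of $r=0$ preserves it. Both maps are linear, and the two indices agree.

(b) Repeat this with $\delta=E^u$, $a=-\infty$ and $b=-T$. The boundary term at $-\infty$ vanishes because $S$ is bounded and $w\in W^{1,2}$ tends to zero. The extension lies in $W^{1,2}$ by exponential decay.

(c) Integrate \eqref{eq:legendre} over $[t,+\infty)$ with $\delta=E^s$. If $w(t)=0$, both boundary terms vanish, so $q_{t,L_D}\ge0$.
\end{proof}

\section{The Morse index in a Lagrangian chart}

We now compare boundary conditions at a fixed time, and then let the time vary.

Let $\delta=\{(Sx,x)\}\in\Lambda(n)$. The shear $(p,x)\mapsto(p-Sx,x)$ is symplectic and maps $\delta$ to $\{0\}\times\R^n$. Hence each $\ell\in\Lambda(n)$ transversal to $\delta$ has the form
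\begin{equation}\label{eq:chart}
\ell=\{(\xi+SX\xi,\;X\xi):\xi\in\R^n\}
\end{equation}
for a unique symmetric matrix $X$, which we call its \emph{$\delta$-coordinate}. It depends continuously on $\ell$ and $\delta$, and $\dim\ker X=\dim(\ell\cap L_D)$. The coordinate of $L_D$ is $0$. If $\ell_j$ has coordinate $X_j$, then
\begin{align}
\iota(\ell_1,\ell_2,\ell_3)&=\iMor(X_2-X_1)+\iMor(X_3-X_2)-\iMor(X_3-X_1),\label{eq:triple}\\
\iCLM\bigl(\ell_1(t),\ell_2(t);t\in[a,b]\bigr)&=\iMor\bigl(X_1(b)-X_2(b)\bigr)-\iMor\bigl(X_1(a)-X_2(a)\bigr).\label{eq:maslov}
\end{align}
In \eqref{eq:maslov}, $\delta$ may depend continuously on $t$. These two formulas are the definitions of the indices written in coordinates; the translation is done in Appendix~\ref{app}.

\subsection{Changing the boundary condition}

\begin{lem}\label{lem:multiplier}
Let $F$ be a quadratic form on a real vector space $Z$, and let $\Gamma\colon Z\to\R^n$ be linear and onto. Then the form $F(z)+2\ip{\xi}{\Gamma z}$ on $Z\times\R^n$ has index $\iMor(F|_{\ker\Gamma})+n$.
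\end{lem}

\begin{proof}
Choose a linear right inverse $\sigma$ of $\Gamma$, and write $z=z_0+\sigma y$ with $z_0\in\ker\Gamma$ and $y=\Gamma z$. Then
\[
F(z)=F(z_0)+2F\bigl(z_0+\tfrac12\sigma y,\sigma y\bigr)=F(z_0)+2\ip{\beta(z)}{y}
\]
for a linear map $\beta\colon Z\to\R^n$. In the variables $z_0$, $y$ and $\xi'=\xi+\beta(z)$, our form is $F(z_0)+2\ip{\xi'}{y}$. The second summand has index $n$.
\end{proof}

\begin{prop}\label{prop:key}
Let $\delta$ be transversal to $L_D$, $E^s(t)$ and $\ell$. If $X$ and $Y$ are the $\delta$-coordinates of $E^s(t)$ and $\ell$, then
\begin{equation}\label{eq:key}
m(t,\ell)+n=m(t,\delta)+\iMor(Y)+\iMor(X-Y).
\end{equation}
\end{prop}

\begin{proof}
Write $\delta=\{(Sx,x)\}$ and $q=q_{t,\delta}$. This form is defined on all of $H=W^{1,2}([t,+\infty),\R^n)$. We compute in two ways the index of
\[
\Phi(w,\eta,\xi)=q(w)+\ip{Y\eta}{\eta}+2\ip{\xi}{w(t)-Y\eta},\qquad (w,\eta,\xi)\in H\times\R^n\times\R^n .
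\]

If $w(t)=Y\eta$, then $(\eta+Sw(t),w(t))\in\ell$ by \eqref{eq:chart}, and so $q(w)+\ip{Y\eta}{\eta}=q_{t,\ell}(w)$. Every $w$ in the domain of $q_{t,\ell}$ occurs in such a pair $(w,\eta)$. Lemma~\ref{lem:multiplier}, with $\Gamma(w,\eta)=w(t)-Y\eta$, gives $\iMor(\Phi)=m(t,\ell)+n$.

Next, let $(p_\xi,w_\xi)$ be the solution of \eqref{eq:ham} whose value at time $t$ is $(\xi+SX\xi,X\xi)\in E^s(t)$. It is linear in $\xi$ and decays exponentially, so $w_\xi\in H$. By \eqref{eq:ham}, $K(w_\xi,v)$ is the derivative of $\ip{p_\xi}{v}$ for every $v\in H$. Hence
\[
q(w_\xi,v)=-\ip{\xi+SX\xi}{v(t)}+\ip{SX\xi}{v(t)}=-\ip{\xi}{v(t)},
\]
and in particular $q(w_\xi)=-\ip{X\xi}{\xi}$. Completing the squares in $w$ and $\eta$, we obtain
\[
\Phi(w,\eta,\xi)=q(w-w_\xi)+\ip{Y(\eta-\xi)}{\eta-\xi}+\ip{(X-Y)\xi}{\xi}.
\]
The map $(w,\eta,\xi)\mapsto(w-w_\xi,\eta-\xi,\xi)$ is a linear bijection, so $\iMor(\Phi)$ is also the right side of \eqref{eq:key}.
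\end{proof}

\begin{cor}\label{cor:triple}
For all $t$ and $\ell$, we have $m(t,\ell)=m(t,L_D)+\iota\bigl(L_D,\ell,E^s(t)\bigr)$.
\end{cor}

\begin{proof}
Choose $\delta$ as in the proposition. Applied to $L_D$, formula \eqref{eq:key} reads $m(t,L_D)+n=m(t,\delta)+\iMor(X)$. Thus $m(t,\ell)=m(t,L_D)+\iMor(Y)+\iMor(X-Y)-\iMor(X)$, and \eqref{eq:triple} applies.
\end{proof}

\subsection{The index formula on a half-line}

\begin{prop}\label{prop:half}
Let $\ell\colon[a,+\infty]\to\Lambda(n)$ be a continuous path such that $\dim(\ell(t)\cap L_D)$ is constant. Then
\[
m(a,\ell(a))=-\iCLM\bigl(E^s(t),\ell(t);t\in[a,+\infty]\bigr)+\iota\bigl(L_D,\ell(+\infty),E^s(+\infty)\bigr).
\]
\end{prop}

\begin{proof}
Put $g(t)=m(t,\ell(t))$ for finite $t$, and $g(+\infty)=\iota(L_D,\ell(+\infty),E^s(+\infty))$.

Fix $t_0\in[a,+\infty]$ and choose $\delta(t_0)$ transversal to $L_D$, $E^s(t_0)$ and $\ell(t_0)$. Extend it to an invariant family if $t_0$ is finite, and to a constant family if $t_0=+\infty$. The three transversality conditions persist on an interval $U$ that is a neighbourhood of $t_0$ in $[a,+\infty]$. Let $X(t)$ and $Y(t)$ be the $\delta(t)$-coordinates of $E^s(t)$ and $\ell(t)$. Since $Y$ is continuous and has constant rank, $\iMor(Y)$ is constant on $U$. We claim that
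\begin{equation}\label{eq:local}
g(t)-\iMor\bigl(X(t)-Y(t)\bigr)\quad\text{is constant on }U,
\end{equation}
as an element of $\Z\cup\{+\infty\}$.

If $t_0$ is finite, this follows from \eqref{eq:key}, because $m(t,\delta(t))$ is constant by Lemma~\ref{lem:transport}(a). If $t_0=+\infty$, we take $U\subset[T,+\infty]$. By Lemma~\ref{lem:transport}(c) and Corollary~\ref{cor:triple}, on $U$ we have
\[
g(t)=\iota\bigl(L_D,\ell(t),E^s(t)\bigr)=\iMor(Y)+\iMor(X-Y)-\iMor(X).
\]
Here $X$ is invertible by Lemma~\ref{lem:infinity}, so $\iMor(X)$ is constant. This proves \eqref{eq:local}.

By \eqref{eq:local} and \eqref{eq:maslov}, the function $g(t)-\iCLM(E^s,\ell;[a,t])$ is locally constant on $[a,+\infty]$, hence constant. Equating its values at $a$ and $+\infty$ gives the formula, and shows that $m(a,\ell(a))$ is finite.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem~\ref{thm:1}}\label{ss:thm1}

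\subsubsection*{Step 1: Reduction to a half-line}
The path $\ell(t)=E^u(-2T-t)$, $t\in[-T,+\infty]$, is transversal to $L_D$ and starts at $E^u(-T)$. Lemma~\ref{lem:transport}(b) and Proposition~\ref{prop:half}, with $t=-T+\tau$, give
\begin{equation}\label{eq:shifted}
\iMor(u)=-\iCLM\bigl(E^s(-T+\tau),E^u(-T-\tau);\tau\in[0,+\infty]\bigr)+\iota\bigl(L_D,E^u(-\infty),E^s(+\infty)\bigr).
\end{equation}

\subsubsection*{Step 2: The Maslov term}
The map $(c,\tau)\mapsto(E^s(c+\tau),E^u(c-\tau))$ is continuous on the rectangle $[-T,0]\times[0,+\infty]$. On the side $\tau=+\infty$ it is constant. On the side $\tau=0$ it is the image of a fixed pair under the symplectic flow. Both sides therefore have Maslov index zero. By homotopy invariance the sides $c=-T$ and $c=0$ have the same index, so the first term in \eqref{eq:shifted} is $\iota(u)$.

\subsubsection*{Step 3: The triple index}
Choose $\delta$ transversal to $L_D$, $E^s(+\infty)$ and $E^u(-\infty)$, and let $X$ and $Y$ be the coordinates of the last two. They are invertible by Lemma~\ref{lem:infinity}, so $\iMor(Y)-\iMor(X)=\iMor(-X)-\iMor(-Y)$. By \eqref{eq:triple}, this means that
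\[
\iota\bigl(L_D,E^u(-\infty),E^s(+\infty)\bigr)=\iota\bigl(E^u(-\infty),E^s(+\infty),L_D\bigr).
\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:2}}\label{ss:thm2}

The future formula is Proposition~\ref{prop:half} with $a=0$ and $\ell\equiv L_0$.

For the past formula, reverse time and put $\rho(p,x)=(-p,x)$. The coefficients $P(-t)$, $-Q(-t)$, $R(-t)$ satisfy our hypotheses on $[0,+\infty)$. The solutions of their system are the curves $\rho z(-t)$, with $z$ a solution of \eqref{eq:ham}, so its stable space is $\rho E^u(-t)$. The substitution $t\mapsto-t$ turns the second form in \eqref{eq:halfforms} into the first, with boundary condition $\rho L_0$. Hence
\begin{equation}\label{eq:reversed}
\iMor(u,L_0,-)=-\iCLM\bigl(\rho E^u(-\tau),\rho L_0;\tau\in[0,+\infty]\bigr)+\iota\bigl(L_D,\rho L_0,\rho E^u(-\infty)\bigr).
\end{equation}
By \eqref{eq:chart}, if $\ell$ has $\delta$-coordinate $X$, then $\rho\ell$ has $\rho\delta$-coordinate $-X$. We apply \eqref{eq:triple}, and we apply \eqref{eq:maslov} on each interval of a fine subdivision. This gives
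\begin{equation}\label{eq:rho}
\iota(\rho\ell_1,\rho\ell_2,\rho\ell_3)=\iota(\ell_3,\ell_2,\ell_1),\qquad
\iCLM(\rho\ell_1,\rho\ell_2)=\iCLM(\ell_2,\ell_1).
\end{equation}
Since $\rho L_D=L_D$, identity \eqref{eq:reversed} is the past formula.\qed

\subsection{Proof of Corollaries~\ref{cor:1} and~\ref{cor:2}}

Assume (H2), and write $E^s(+\infty)=\{(Mx,x)\}$ and $E^u(-\infty)=\{(Nx,x)\}$. Along a solution $(p,w)$ of either limiting system, the derivative of $\ip pw$ is the corresponding $K[w]$, which is positive unless the solution is zero. Integrating along decaying solutions gives $M<0<N$. For $\delta=\{0\}\times\R^n$ the coordinates of the two spaces are $M^{-1}$ and $N^{-1}$. The triple index in Theorem~\ref{thm:1} is therefore
\[
\iMor(M^{-1}-N^{-1})+\iMor(-M^{-1})-\iMor(-N^{-1})=n+0-n=0 .
\]
This proves Corollary~\ref{cor:1}.

The first identity of Corollary~\ref{cor:2} is Corollary~\ref{cor:triple} at $t=0$. The second follows by reversing time and using \eqref{eq:rho}.\qed

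\section{A scalar example}

The following example checks the conventions in a case where the orbit is degenerate and the correction term is not zero. The Lagrangian $L=\frac12(v^2+q^2)+2qv\tanh t$ has the homoclinic solution $u=\sech t$. Here $P=R=1$ and $Q=2\tanh t$, so (H1) holds and (H2) fails. The stable and unstable spaces at time $t$ both equal the line $p=x\tanh t$. Identity \eqref{eq:legendre} with $S=\tanh t$ shows directly that $\iMor(u)=0$.

Take for $\delta$ the line $p=-2x$. The coordinates of $E^s(\tau)$ and $E^u(-\tau)$ are $(2+\tanh\tau)^{-1}$ and $(2-\tanh\tau)^{-1}$. Their difference vanishes at $\tau=0$ and is negative afterwards, so $\iota(u)=-1$ by \eqref{eq:maslov}. The spaces $E^u(-\infty)$, $E^s(+\infty)$, $L_D$ have coordinates $1,\frac13,0$, so their triple index is $1+1-1=1$. Theorem~\ref{thm:1} reads $0=-1+1$.

\appendix
\section{Maslov and triple index}\label{app}

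We recall the definitions used in \cite{HPWX20} and derive \eqref{eq:triple} and \eqref{eq:maslov} from them.

\subsection{The Cappell--Lee--Miller index}

The index $\iCLM$ is the integer-valued function on continuous paths of pairs of Lagrangian subspaces characterized by the following properties \cite[Section~1]{CLM94}.
\begin{itemize}
\item It is invariant under increasing affine changes of parameter and under homotopies with fixed endpoints.
\item It is additive under concatenation and under symplectic direct sums.
\item It is unchanged when a continuous path of symplectic matrices is applied to both subspaces.
\item For $n=1$, the pair $\bigl(\R(1,0),\R(\cos t,\sin t)\bigr)$ has index $0$ on $[-\pi/4,0]$ and index $1$ on $[0,\pi/4]$.
\end{itemize}
In particular, constant paths have index zero.

\begin{proof}[Proof of \eqref{eq:maslov}]
Put $G(D)=\{(\xi,D\xi)\}$. The symplectic maps
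\[
(p,x)\longmapsto\bigl(p-Sx,\;x-X_1(p-Sx)\bigr)
\]
send $(\ell_1,\ell_2)$ to $(L_D,G(D))$, where $D=X_2-X_1$. The space of symmetric matrices is convex. The index of this pair is therefore $f(D(b))-f(D(a))$, where $f(D)$ is the index of $(L_D,G(sD))$ for $s\in[0,1]$. The symplectic map $(p,x)\mapsto(C^{-T}p,Cx)$ fixes $L_D$ and replaces $D$ by $CDC^T$. So to compute $f(D)$ we may assume that $D$ is diagonal with entries $0,\pm1$. For $n=1$ the normalization gives $f(1)=1$ and $f(0)=f(-1)=0$. By additivity, $f(D)=\iMor(-D)=\iMor(X_1-X_2)$.
\end{proof}

\subsection{The triple index}

Let $\delta$ be transversal to $\ell_1,\ell_2,\ell_3\in\Lambda(n)$. For $z\in\ell_i$, write $z=z'+z''$ with $z'\in\delta$ and $z''\in\ell_j$, and set $\mathcal Q_{ij}(z)=\omega(z',z'')$. The triple index is
\[
\iota(\ell_1,\ell_2,\ell_3)=\iMor(\mathcal Q_{12})+\iMor(\mathcal Q_{23})-\iMor(\mathcal Q_{13}),
\]
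which does not depend on $\delta$ \cite{Dui76,ZWZ18}.

\begin{proof}[Proof of \eqref{eq:triple}]
After the shear $(p,x)\mapsto(p-Sx,x)$, the decomposition of $z$ is
\[
(\xi,X_i\xi)=\bigl(0,(X_i-X_j)\xi\bigr)+(\xi,X_j\xi).
\]
Hence $\mathcal Q_{ij}(z)=\ip{(X_j-X_i)\xi}{\xi}$.
\end{proof}

\begin{thebibliography}{HPWX20}
\small

\bibitem[AM03]{AM03}
{\sc Abbondandolo, A.; Majer, P.}
Ordinary differential operators in Hilbert spaces and Fredholm pairs.
Math. Z. 243 (2003), 525--562.

\bibitem[Agr08]{Agr08}
{\sc Agrachev, A.}
Geometry of optimal control problems and Hamiltonian systems.
In: Lecture Notes in Math. 1932, Springer, 2008. arXiv:math/0506197.

\bibitem[ABB23]{ABB23}
{\sc Agrachev, A.; Baranzini, S.; Beschastnyi, I.}
Index theorems for graph-parametrized optimal control problems.
Nonlinearity 36 (2023). arXiv:2201.09719.

\bibitem[AB17]{AB17}
{\sc Agrachev, A.; Beschastnyi, I.}
Symplectic geometry of constrained optimization.
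arXiv:1705.06103.

\bibitem[BCLS23]{BCLS23}
{\sc Berkolaiko, G.; Cox, G.; Latushkin, Y.; Sukhtaiev, S.}
The Duistermaat index and eigenvalue interlacing for self-adjoint extensions of a symmetric operator.
arXiv:2311.06701.

\bibitem[CLM94]{CLM94}
{\sc Cappell, S. E.; Lee, R.; Miller, E. Y.}
On the Maslov index.
Comm. Pure Appl. Math. 47 (1994), 121--186.

\bibitem[CC84]{CC84}
{\sc Chabrillac, Y.; Crouzeix, J.-P.}
Definiteness and semidefiniteness of quadratic forms revisited.
Linear Algebra Appl. 63 (1984), 283--292.

\bibitem[CH07]{CH07}
{\sc Chen, C.-N.; Hu, X.}
Maslov index for homoclinic orbits of Hamiltonian systems.
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007), 589--603.

\bibitem[Cop71]{Cop71}
{\sc Coppel, W. A.}
Disconjugacy.
Lecture Notes in Math. 220, Springer, 1971.

\bibitem[Cop78]{Cop78}
{\sc Coppel, W. A.}
Dichotomies in Stability Theory.
Lecture Notes in Math. 629, Springer, 1978.

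\bibitem[Dui76]{Dui76}
{\sc Duistermaat, J. J.}
On the Morse index in variational calculus.
Adv. Math. 21 (1976), 173--195.

\bibitem[HLS18]{HLS18}
{\sc Howard, P.; Latushkin, Y.; Sukhtayev, A.}
The Maslov and Morse indices for system Schr\"odinger operators on $\R$.
Indiana Univ. Math. J. 67 (2018), 1765--1815.

\bibitem[HS20]{HS20}
{\sc Howard, P.; Sukhtayev, A.}
The Maslov and Morse indices for Sturm--Liouville systems on the half-line.
Discrete Contin. Dyn. Syst. 40 (2020), 983--1012.

\bibitem[HP17]{HP17}
{\sc Hu, X.; Portaluri, A.}
Index theory for heteroclinic orbits of Hamiltonian systems.
Calc. Var. Partial Differential Equations 56 (2017), Art. 167.

\bibitem[HPW25]{HPW25}
{\sc Hu, X.; Portaluri, A.; Wu, L.}
Index theory for singular Lagrangian systems and Bessel-type differential operators.
arXiv:2511.00948.

\bibitem[HPWX20]{HPWX20}
{\sc Hu, X.; Portaluri, A.; Wu, L.; Xing, Q.}
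Morse index theorem for heteroclinic, homoclinic and halfclinic orbits of Lagrangian systems.
arXiv:2004.08643.

\bibitem[HWY20]{HWY20}
{\sc Hu, X.; Wu, L.; Yang, R.}
Morse index theorem of Lagrangian systems and stability of brake orbit.
J. Dynam. Differential Equations 32 (2020). arXiv:1805.02018.

\bibitem[Mad85]{Mad85}
{\sc Maddocks, J. H.}
Restricted quadratic forms and their applications to bifurcation and stability in constrained variational principles.
SIAM J. Math. Anal. 16 (1985), 47--68.

\bibitem[OZ26]{OZ26}
{\sc Ou, Y.; Zhang, C.}
Morse index theorems for Sturm--Liouville operators on the real line and half-lines.
arXiv:2612.04892.

\bibitem[Vit87]{Vit87}
{\sc Viterbo, C.}
Intersection de sous-vari\'et\'es lagrangiennes, fonctionnelles d'action et indice des syst\`emes hamiltoniens.
Bull. Soc. Math. France 115 (1987), 361--390.

\bibitem[YX25]{YX25}
{\sc Yang, R.; Xing, Q.}
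Morse index theorem for Sturm--Liouville operators on the real line.
arXiv:2504.05091.

\bibitem[ZWZ18]{ZWZ18}
{\sc Zhou, Y.; Wu, L.; Zhu, C.}
H\"ormander index in finite-dimensional case.
Front. Math. China 13 (2018), 725--761.

\end{thebibliography}
\end{document}
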